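\documentclass[10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[mathscr]{eucal}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand*{\N}{\mathbf N}
\newcommand*{\Z}{\mathbf Z}
\newcommand*{\Q}{\mathbf Q}
\newcommand*{\R}{\mathbf R}
\newcommand*{\ii}{\mathbf i}
\newcommand*{\II}{\mathbf I}
\newcommand*{\UU}{\mathbf U}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Colored activities and a universal interior polynomial for polymatroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
K\'alm\'an proved that the distribution of internal activity over the bases of an integer polymatroid does not depend on the order of the ground set. We extend his theorem to arbitrarily many variables. In a Minkowski sum of $k$ polymatroids we give each inactive element one of $k$ colors, and we show that the joint distribution of the colors is independent of all choices. Equal summands yield a symmetric function which specializes to the interior, exterior, and Ehrhart polynomials, and which is strictly stronger than the two-variable Tutte polynomial of Bernardi, K\'alm\'an, and Postnikov. When the summands are the truncations of one polymatroid, we obtain a universal invariant: every integer-valued valuative invariant of polymatroids is an integer combination of colored activity counts.
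\end{abstract}

\maketitle

\section{Introduction}

Tutte \cite{tutte} defined his polynomial by ordering the edges of a graph, counting spanning trees according to their activities, and proving that the order does not matter. K\'alm\'an \cite{kalman} found that a one-variable version of this works for hypergraphs and indeed for all integer polymatroids. Let $P$ be the base polytope of such a polymatroid on an ordered ground set $E$. An element is internally inactive with respect to a lattice point of $P$ if it can pass one unit to a smaller element without leaving $P$. K\'alm\'an's main theorem \cite[Theorem 5.4 and Subsection 5.2]{kalman} states that the generating function $I_P(\xi)$ for the number of inactive elements, called the interior polynomial, is the same for all orders. So is the exterior polynomial $X_P=I_{-P}$.

K\'alm\'an and Postnikov \cite{kp} later explained this by counting lattice points. Cameron and Fink \cite{cf} merged $I_P$ and $X_P$ into a two-variable invariant, and Bernardi, K\'alm\'an, and Postnikov \cite{bkp} expressed it as an order-independent activity count $\mathscr T_P(x,y)$. For a matroid, $\mathscr T_P$ is equivalent to the usual Tutte polynomial. The purpose of this paper is to show that activities see a great deal more.

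Suppose that $P$ is a Minkowski sum $P_1+\cdots+P_k$. We write each lattice point of $P$ as a sum of lattice points of the $P_v$ in the lexicographically largest way. When an inactive element gives up a unit, exactly one summand turns out to lose that unit, and we call it the color of the element. Our main result, Theorem \ref{thm:main}, is that the polynomial
\[
I(P_1,\ldots,P_k)=\sum_{f\in P\cap\Z^E}\ \prod_{e\text{ inactive for }f}\xi_{\text{color of }e}
\]
depends neither on the order of $E$ nor on the lexicographic order. K\'alm\'an's theorem is the case $k=1$.

This produces new invariants of a single polymatroid or hypergraph. If all summands are equal to $P$, we get a symmetric function $\II_P$. It specializes to $I_P$, $X_P$, $\mathscr T_P$, and the Ehrhart polynomial of $P$ (Theorem \ref{thm:special}), and it separates some matroids that share a Tutte polynomial. We also deduce from a recent theorem of Larson and Stapledon \cite{ls} that it is Schur positive.

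All of these invariants are valuative, that is, they respect the linear relations among indicator functions of base polytopes. One would therefore like to reach every valuative invariant by counting activities. We do so in Theorem \ref{thm:universal}, using the truncations of $P$ as summands. In particular, Derksen's invariant $\mathcal G$ \cite{derksen} acquires an expansion in terms of activities.

The closest earlier work is that of Berget and Fink \cite{bf}, who introduced external activity for a pair of matroids. They used it to describe products of two of the tautological Chern classes of Berget, Eur, Spink, and Tseng \cite{best}. For matroids, our coefficients are degrees of products of arbitrarily many such classes (Remark \ref{rem:chern}). The non-negativity of these degrees already follows from \cite{best}; see also \cite{wang}. Our specialization to $\mathscr T_P$ is a polymatroid counterpart of a formula of Fink and Speyer \cite{fs}. As to methods, we combine Brion's formula \cite{brion} with coherent mixed subdivisions \cite{hs}. The idea of matching lattice points with cells of a mixed subdivision comes from Postnikov's treatment of sums of simplices \cite{post}.

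Section \ref{sec:prelim} collects what we need about base polytopes and cones. We define colors and state the main theorem in Section \ref{sec:colors}, interpret the colors geometrically in Section \ref{sec:geometry}, and prove the theorem in Section \ref{sec:proof}. Section \ref{sec:symmetric} is devoted to the symmetric function and Section \ref{sec:universal} to universality.

\section{Preliminaries}\label{sec:prelim}

Throughout, $E$ is a set of $n\ge1$ elements and $\ii_e$, $e\in E$, are the unit vectors of $\R^E$. We write $x(S)=\sum_{e\in S}x_e$ and $t^x=\prod_e t_e^{x_e}$. The convex hull of $\{\,\ii_e\mid e\in S\,\}$ is denoted by $\Delta_S$.

\subsection{Base polytopes and activities}
By a \emph{base polytope} we mean a set
\[
P_\mu=\{\,x\in\R^E\mid x(E)=\mu(E)\text{ and }x(S)\le\mu(S)\text{ for all }S\subset E\,\},
\]
where $\mu$ is an integer-valued submodular function with $\mu(\varnothing)=0$. Its lattice points are its \emph{bases}. Hypertree polytopes of hypergraphs are examples \cite{kalman}. The following facts are standard \cite{fujishige,schrijver}.

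\begin{enumerate}[(a)]
\item Each ordering $\sigma=(\sigma_1,\ldots,\sigma_n)$ of $E$ has a \emph{greedy base} $g^\sigma$, which agrees with $\mu$ on all the sets $\{\sigma_1,\ldots,\sigma_i\}$. It maximizes every linear function $u$ with $u_{\sigma_1}\ge\cdots\ge u_{\sigma_n}$. The greedy bases are the vertices of $P_\mu$.
\item We have $P_\mu+P_\nu=P_{\mu+\nu}$, and every base of the sum is a sum of bases.
\item Non-empty faces of a base polytope, and its non-empty intersections with integer translates of the unit cube, are base polytopes.
\item For every base polytope $F$, the set $E$ is partitioned into \emph{blocks} $C$ so that $F$ is a product of base polytopes $F_C\subset\R^C$ with $\dim F_C=|C|-1$.
\end{enumerate}

Let $f$ be a base of $P$. We say that $e$ can \emph{transfer} to $e'$ if $f-\ii_e+\ii_{e'}\in P$. Once $E$ is ordered, $e$ is \emph{internally inactive} if it can transfer to a smaller element and \emph{externally inactive} if a smaller element can transfer to it. Otherwise it is internally, respectively externally, \emph{active}. The polynomials $I_P(\xi)$ and $X_P(\eta)$ count bases by their numbers of internally and externally inactive elements. The polynomial of \cite{bkp} is
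\[
\mathscr T_P(x,y)=\sum_f x^{\mathrm{oi}(f)}y^{\mathrm{oe}(f)}(x+y-1)^{\mathrm{ie}(f)},
\]
where the exponents count the elements that are only internally active, only externally active, and active in both senses. With $x=1/(1-a)$ and $y=1/(1-b)$, its relation to the lattice point counts of Cameron and Fink \cite[Sections 10 and 13]{bkp} can be written as
\begin{equation}\label{eq:cf}
\sum_{i,j\ge0}\big|\big(P+i(-\Delta_E)+j\Delta_E\big)\cap\Z^E\big|\,a^ib^j=\frac{\mathscr T_P(x,y)}{1-ab}.
\end{equation}
From now on, `active' and `inactive' are meant in the internal sense.

\subsection{Cones}
Our reference here is \cite[Chapters 5, 6, 8, and 13]{barvinok}. For a point $p$ of a polyhedron $Q$, let $K(Q,p)$ be the cone generated by $Q-p$. Give a rational subspace $V\subset\R^E$ the Lebesgue measure normalized by its lattice. For a pointed polyhedral cone $K\subset V$, the integral
\[\mathcal E(K)=\int_K\exp(t\cdot x)\,dx\]
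is a rational function of $t=(t_e)_{e\in E}$ where it converges. This assignment extends to all polyhedral cones in $V$, linearly in their indicator functions. It vanishes on cones that contain a line and on cones of dimension less than $\dim V$.

Likewise, $\sum_{x\in Q\cap\Z^E}t^x$ extends to a linear assignment of rational functions to rational polyhedra, which vanishes on those that contain a line. By Brion's theorem, its value on a polytope $Q$ is the sum of its values on the vertex cones $p+K(Q,p)$. Finally, polarity preserves linear relations among indicator functions of cones. So if the normal cone at $p$ is subdivided, then in both settings we may replace $K(Q,p)$ with the polars of the full-dimensional pieces.

For a base polytope $P$, the pieces are the chambers $u_{\sigma_1}\ge\cdots\ge u_{\sigma_n}$. The polar of such a chamber is
\[K_\sigma=\{\,x\mid x(E)=0\text{ and }x(\{\sigma_1,\ldots,\sigma_i\})\le0\text{ for all }i\,\},\]
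and it is generated by the lattice basis $\ii_{\sigma_{i+1}}-\ii_{\sigma_i}$, $1\le i<n$. Put
\[
D_\sigma(t)=\prod_{i<n}(t_{\sigma_i}-t_{\sigma_{i+1}}),\qquad
B_\sigma(t)=\prod_{i<n}\Big(1-\frac{t_{\sigma_{i+1}}}{t_{\sigma_i}}\Big)=\frac{D_\sigma(t)\,t_{\sigma_n}}{\prod_et_e}.
\]
Then Brion's theorem reads
\begin{equation}\label{eq:brion}
\sum_{f\in P\cap\Z^E}t^f=\sum_\sigma\frac{t^{g^\sigma}}{B_\sigma(t)}.
\end{equation}

We will also use the polyhedron $\widehat P=\{\,x-s\mid x\in P,\ s\in\R_{\ge0}^E\,\}$. Its chambers have the extra inequality $u_{\sigma_n}\ge0$, so that their polars have the extra generator $-\ii_{\sigma_n}$. Hence for every base $f$ of $P$,
\begin{equation}\label{eq:cones}
\mathcal E(K(P,f))=\sum_{\sigma\colon g^\sigma=f}\frac1{D_\sigma(t)},\qquad
\mathcal E(K(\widehat P,f))=\sum_{\sigma\colon g^\sigma=f}\frac1{D_\sigma(t)\,t_{\sigma_n}},
\end{equation}
where $V$ is $\{\,x\mid x(E)=0\,\}$ in the first case and $\R^E$ in the second.

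\subsection{Two lemmas}
Write $\tau_e=t_e-1$. Consider a family of formal power series $H_\sigma$ in the $\tau_e$, one for each ordering, with coefficients in a $\Q$-algebra. We call it \emph{compatible} if, whenever $\sigma$ and $\sigma'$ differ by a swap of two adjacent elements $e$ and $e'$, the series $H_\sigma$ and $H_{\sigma'}$ agree upon setting $\tau_e=\tau_{e'}$.

\begin{lemma}\label{lem:poles}
For a compatible family, both $\sum_\sigma H_\sigma/D_\sigma(t)$ and $\sum_\sigma H_\sigma/B_\sigma(t)$ are power series in the $\tau_e$.
\end{lemma}

\begin{proof}
In the first sum we may treat one homogeneous component at a time. We get a rational function whose poles are at most simple and lie along the hyperplanes $\tau_e=\tau_{e'}$. The terms with such a pole are those in which $e$ and $e'$ are adjacent. Swapping the two elements arranges these terms in pairs with opposite residues. The second sum is the first one for the compatible family $H_\sigma\prod_{i<n}t_{\sigma_i}$.
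\end{proof}

We denote the constant term of $\sum_\sigma H_\sigma/B_\sigma(t)$ by $\langle H_\sigma\rangle$. Terms of $H_\sigma$ of degree at least $n$ do not affect it.

Let us say that a base is \emph{rooted at} $\rho\in E$ if every other element can transfer to $\rho$. The second part of the next lemma is a variant of Postnikov's divided symmetrization formulas \cite{post}.

\begin{lemma}\label{lem:rooted}
Let $P=P_\mu$ and $\theta=\sum_{e\ne\rho}\varepsilon_e(\ii_\rho-\ii_e)$, where the $\varepsilon_e$ are positive rational numbers whose sum is less than $1$.
\begin{enumerate}[(i)]
\item A vector $f\in\Z^E$ satisfies $f+\theta\in P$ if and only if it is a base rooted at $\rho$. In that case $f+\theta$ lies in the relative interior of $P$.
\item We have
$\displaystyle\sum_\sigma\frac{t^{g^\sigma}}{D_\sigma(t)}=\sum_{f\text{ rooted at }\rho}t^f\prod_{e\ne\rho}t_e^{-1}$.
\end{enumerate}
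\end{lemma}

\begin{proof}
Let $\varnothing\ne S\subsetneq E$. Then $0<\theta(S)<1$ if $\rho\in S$, and $-1<\theta(S)<0$ otherwise. So the inequality $(f+\theta)(S)\le\mu(S)$ is never sharp. It means $f(S)\le\mu(S)-1$ in the first case and $f(S)\le\mu(S)$ in the second. On the other hand, at a base $f$, the element $e$ can transfer to $\rho$ exactly when no set $S$ with $f(S)=\mu(S)$ contains $\rho$ but not $e$. This proves (i).

By the same rounding, $g^\sigma-\theta+K_\sigma$ has the same lattice points as the cone $g^\sigma-\ii_\rho+\ii_{\sigma_n}+K_\sigma$. Their generating function is
\[\frac{t^{g^\sigma}t_{\sigma_n}}{t_\rho B_\sigma(t)}=\frac{t^{g^\sigma}}{D_\sigma(t)}\prod_{e\ne\rho}t_e.\]
Thus (ii) is Brion's theorem for the rational polytope $P-\theta$.
\end{proof}

\section{Colored activities}\label{sec:colors}

Let $P_1,\ldots,P_k\subset\R^E$ be base polytopes and let $P$ be their sum. A \emph{table} is an integer matrix $Y=(Y_{v,e})$, with $1\le v\le k$ and $e\in E$, whose row $Y_v$ is a base of $P_v$ for each $v$. It is a table \emph{for} the base $Y_1+\cdots+Y_k$ of $P$. Every base has at least one table.

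We now make two arbitrary and unrelated choices: an order of $E$, and an order of the set $\{1,\ldots,k\}\times E$ of positions in a table. The second one allows us to compare tables lexicographically. Let $Y(f)$ be the largest table for $f$. For a base $f$ and $e\in E$, let $m(f,e)$ be the smallest $m\in E$ with $f-\ii_e+\ii_m\in P$. So $e$ is active precisely when $m(f,e)=e$.

\begin{lemma}\label{lem:color}
If $e$ is inactive with respect to $f$, then in the matrix
\[Y(f)-Y(f-\ii_e+\ii_{m(f,e)}),\]
column $e$ has one entry equal to $1$ and all of its other entries are $0$.
\end{lemma}

This will be proved along with Proposition \ref{pro:bijection}.

\begin{definition}
The index $c(f,e)$ of the row that contains this entry $1$ is the \emph{color} of $e$ with respect to $f$. The \emph{mixed interior polynomial} of $P_1,\ldots,P_k$ is
\[
I(P_1,\ldots,P_k)=\sum_{f\in P\cap\Z^E}\ \prod_{e\text{ inactive for }f}\xi_{c(f,e)}\ \in\ \N[\xi_1,\ldots,\xi_k].
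\]
\end{definition}

\begin{theorem}\label{thm:main}
The mixed interior polynomial is independent of the order of $E$ and of the order of the positions.
\end{theorem}

Setting all variables equal to $\xi$ gives back $I_P(\xi)$. The corresponding refinement of $X_P$ is obtained by applying the theorem to $-P_1,\ldots,-P_k$, so we will not discuss it separately.

\begin{example}
Let $E=\{\,a<b<c\,\}$ and $P_1=P_2=\Delta_E$. We order the positions row by row and abbreviate the table with rows $\ii_e$ and $\ii_{e'}$ as $ee'$. The six bases of $2\Delta_E$ give
\[
\begin{array}{c|cccccc}
Y(f)&aa&ab&ac&bb&cc&bc\\\hline
\text{monomial}&1&\xi_2&\xi_2&\xi_1&\xi_1&\xi_1\xi_2
\end{array}
\]
For instance, the transfer from $c$ to $a$ turns $bc$ into $ab$. Both rows change, but it is the second one that loses $c$. Note that the total, $1+2\xi_1+2\xi_2+\xi_1\xi_2$, is symmetric even though the two rows were treated differently.
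\end{example}

\section{The geometry of the Minkowski sum}\label{sec:geometry}

\subsection{A subdivision}
We encode the two orders with real weights $w_{v,e}$, where $0\le v\le k$ and $e\in E$. Write $w\cdot Y=\sum_{v\ge1}\sum_ew_{v,e}Y_{v,e}$. We require that
\begin{itemize}
\item lexicographically larger tables have larger values of $w\cdot Y$;
\item if $e<e'$, then $w_{0,e}-w_{0,e'}>w\cdot Y-w\cdot Y'$ for any two tables $Y$ and $Y'$;
\item the weights be linearly independent over $\Q$.
\end{itemize}
As there are finitely many tables, the first two conditions define a non-empty open set, in which the third can be met as well.

Let $\Pi=P_1\times\cdots\times P_k\times\R_{\ge0}^E$. On it we consider the maps
\[\pi(Y,s)=Y_1+\cdots+Y_k-s\qquad\text{and}\qquad\omega(Y,s)=w\cdot Y+w_0\cdot s.\]
The image of $\pi$ is $\widehat P$ and its fibers are polytopes. Call a point of $\Pi$ \emph{optimal} if it maximizes $\omega$ in its fiber.

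For $u\in\R^E$, the function $\omega+u\cdot\pi$ is bounded above on $\Pi$ exactly when $u\ge w_0$. Its maximum is then attained along the face
\[\Pi^u=F_1\times\cdots\times F_k\times\R_{\ge0}^A,\]
where $F_v$ is the face of $P_v$ that maximizes $w_v+u$, and $A=\{\,e\mid u_e=w_{0,e}\,\}$. All points of $\Pi^u$ are optimal. Conversely, by linear programming duality, the optimal points of any one fiber lie in a common face $\Pi^u$.

To such a face we attach a graph $\Gamma$. Its nodes are the elements of $E$, the pairs $(v,C)$ in which $C$ is a block of $F_v$, and an extra node $0$. We join $(v,C)$ to the elements of $C$ and we join $0$ to the elements of $A$. The factor of $F_v$ that belongs to $C$ will be denoted by $F_{v,C}$.

\begin{lemma}\label{lem:forest}
The graph $\Gamma$ is a forest and $\pi$ is injective on the affine hull of $\Pi^u$. The image $\pi(\Pi^u)$ has dimension $n$ if and only if $\Gamma$ is a tree. In that case $\pi$ maps the lattice points of the affine hull onto $\Z^E$.
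\end{lemma}

\begin{proof}
Since $w_v+u$ is constant on $F_v$, the number $w_{v,e}+u_e$ is the same for all $e$ in a block $C$ of $F_v$. Label the node $(v,C)$ with this number, the node $e$ with $u_e$, and the node $0$ with zero. Up to sign, the differences of the labels along the edges are distinct weights. A cycle would therefore contradict linear independence.

Let $(Y,s)$ be a vector that is parallel to $\Pi^u$ and lies in the kernel of $\pi$. Write $Y_{v,e}$ on the edge from $(v,C)$ to $e$, and $-s_e$ on the edge from $0$ to $e$. These numbers add up to zero at every node other than $0$. As a non-empty set of edges in a forest has a leaf other than $0$, they all vanish.

If a component of $\Gamma$ avoids $0$ and meets $E$ in the set $S$, then $x(S)$ is constant on $\pi(\Pi^u)$. Now let $\Gamma$ be a tree. For $e\in E$, consider the path
\[e=e_0,\ (v_1,C_1),\ e_1,\ \ldots,\ (v_l,C_l),\ e_l,\ 0.\]
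Let $\mathbf p_e$ be the vector that adds $\ii_{e_j}-\ii_{e_{j-1}}$ to row $v_j$ for each $j$, and adds $\ii_{e_l}$ to $s$. It is an integer vector parallel to $\Pi^u$ and $\pi(\mathbf p_e)=-\ii_e$. The remaining claims follow.
\end{proof}

In particular, each fiber has just one optimal point. We refer to the $n$-dimensional sets $\pi(\Pi^u)$ as \emph{cells}. They cover $\widehat P$, because their union is closed and dense in it. If the interiors of two cells meet, then so do the relative interiors of the two faces over them, and these faces coincide. Thus the cells have disjoint interiors, and each comes with its own faces $F_v$, set $A$, and tree $\Gamma$.

The last claim of Lemma \ref{lem:forest} shows that the optimal point over a lattice point of $\widehat P$ is integral. Comparing coordinate sums, we see that $s=0$ over a base $f$ of $P$, while $s$ is a unit vector at each integral point over $f-\ii_e$. So by our choice of weights, the optimal points over $f$ and over $f-\ii_e$ are
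\begin{equation}\label{eq:optimal}
\big(Y(f),\,0\big)\qquad\text{and}\qquad\big(Y(f-\ii_e+\ii_{m(f,e)}),\ \ii_{m(f,e)}\big),
\end{equation}
respectively.

\subsection{Rooted tables}
Let us hang the tree $\Gamma$ of a cell from the node $0$. The parent of a node $(v,C)$ is then an element $\rho(v,C)\in C$, and the other elements of $C$ are its children. The children of $0$ are the elements of $A$. We say that a table $Y$ is \emph{rooted in the cell} if, for every node $(v,C)$, the restriction of $Y_v$ to $C$ is a base of $F_{v,C}$ rooted at $\rho(v,C)$.

\begin{proposition}\label{pro:bijection}
For each base $f$ of $P$, there is exactly one cell in which some table for $f$ is rooted, and that table is $Y(f)$. The set $A$ of this cell is the set of active elements of $f$. If $e\notin A$ has the parent $(v,C)$, then $c(f,e)=v$.
\end{proposition}

\begin{proof}
Put $\varepsilon=1/(n+1)$ and $p=f-\varepsilon\sum_e\ii_e\in\widehat P$. Take any cell, and let $(Y,s)$ be the lattice point over $f$ in the affine hull of its face. Note that $s(E)=0$. The point of the affine hull over $p$ is $(Y,s)+\varepsilon\sum_e\mathbf p_e$.

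Let $n_e\ge1$ be the number of elements of $E$ whose path to $0$ contains $e$. In the block $C$ of row $v$, with $\rho=\rho(v,C)$, we have added the vector
\[\sum_{e\in C\setminus\{\rho\}}\varepsilon n_e(\ii_\rho-\ii_e),\]
which is of the kind considered in Lemma \ref{lem:rooted}. To each $s_e$ with $e\in A$, we have added $\varepsilon n_e\in(0,1)$. Hence $p$ belongs to the cell if and only if $Y$ is a table rooted in the cell and $s\ge0$, that is $s=0$. Moreover, $p$ is then an interior point. Since the cells cover $\widehat P$ and have disjoint interiors, this happens for exactly one cell. For that cell $(Y,0)$ is optimal, so $Y=Y(f)$.

Now fix $e\in E$. The path from $e$ to $0$ visits each node $(v,C)$ at most once, going from a child to the parent. As $Y$ is rooted and each $F_v$ is the product of the $F_{v,C}$, the point $(Y,0)+\mathbf p_e$ still lies in the face. It is therefore the optimal point over $f-\ii_e$. By \eqref{eq:optimal}, the last element of $E$ on the path is $m(f,e)$. So $e$ is active if and only if $e\in A$.

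If $e\notin A$, then \eqref{eq:optimal} also shows that the matrix in Lemma \ref{lem:color} is the matrix part of $-\mathbf p_e$. The only non-zero entry in its column $e$ is a $1$ in row $v$, where $(v,C)$ is the parent of $e$. This proves Lemma \ref{lem:color} as well as our last claim.
\end{proof}

\section{Order independence}\label{sec:proof}

We are going to evaluate, cell by cell, an expression that involves no choices. Let $q_v=(q_{v,e})_{e\in E}$ be vectors of indeterminates and put $q^Y=\prod_vq_v^{Y_v}$. Denote the greedy bases of $P_v$ by $g_v^\sigma$. For a base polytope $F\subset\R^C$, where $C\subset E$, we let
\begin{equation}\label{eq:D}
\mathcal D(F;q_v)=\sum_\sigma\frac{q_v^{g^\sigma}}{D_\sigma(t)}=\sum_{f\in F\cap\Z^C}q_v^f\,\mathcal E(K(F,f)).
\end{equation}
Here $\sigma$ runs over the orderings of $C$, the $g^\sigma$ are the greedy bases of $F$, and the second equality is \eqref{eq:cones}.

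\begin{proposition}\label{pro:cells}
We have
\[
\sum_\sigma\frac{\prod_vq_v^{g_v^\sigma}}{B_\sigma(t)}=\sum_{\text{cells}}\ \prod_{e\notin A}t_e\prod_{(v,C)}\mathcal D(F_{v,C};q_v).
\]
\end{proposition}

\begin{proof}
The only table for the vertex $\sum_vg_v^\sigma$ of $P$ is the one with rows $g_v^\sigma$. So by \eqref{eq:cones}, the left hand side equals
\[\prod_{e\in E}t_e\sum_{f\in P\cap\Z^E}q^{Y(f)}\,\mathcal E(K(\widehat P,f)).\]
As $Z$ runs over the cells that contain $f$, the cones $K(Z,f)$ cover $K(\widehat P,f)$ and have disjoint interiors. Thus $\mathcal E(K(\widehat P,f))=\sum_{Z\ni f}\mathcal E(K(Z,f))$.

Fix a cell $Z$. When $f$ runs over the bases of $P$ in $Z$, the table $Y=Y(f)$ runs over all lattice points of $\prod_{(v,C)}F_{v,C}$. By Lemma \ref{lem:forest}, the map $\pi$ identifies $K(Z,f)$ with the product of $\R_{\ge0}^A$ and the cones $K(F_{v,C},Y_v|_C)$, and it preserves the lattice measures. Each ray $\R_{\ge0}(-\ii_e)$ contributes the factor $1/t_e$, so that
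\[\mathcal E(K(Z,f))=\prod_{e\in A}\frac1{t_e}\prod_{(v,C)}\mathcal E(K(F_{v,C},Y_v|_C)).\]
It remains to multiply by $q^Y$, sum over $Y$ using \eqref{eq:D}, and then sum over $Z$.
\end{proof}

\begin{theorem}\label{thm:formula}
Let $q_{v,e}=1+\xi_v(t_e-1)$. Then, for any choice of the two orders,
\[
\sum_{f\in P\cap\Z^E}q^{Y(f)}\prod_{e\text{ inactive for }f}\frac{\xi_{c(f,e)}\,t_e}{q_{c(f,e),e}}
=\sum_\sigma\frac{\prod_vq_v^{g_v^\sigma}}{B_\sigma(t)}.
\]
\end{theorem}

\begin{proof}
Now $q_{v,e}-q_{v,e'}=\xi_v(t_e-t_{e'})$, so $D_\sigma(q_v)=\xi_v^{|C|-1}D_\sigma(t)$ for every ordering $\sigma$ of a block $C$. Lemma \ref{lem:rooted}(ii), in the variables $q_{v,e}$ and with $\rho=\rho(v,C)$, gives
\[
\mathcal D(F_{v,C};q_v)=\sum_{h}q_v^h\prod_{e\in C\setminus\{\rho\}}\frac{\xi_v}{q_{v,e}},
\]
where $h$ runs over the bases of $F_{v,C}$ that are rooted at $\rho$. Substitute this into Proposition \ref{pro:cells}. We obtain one term for each cell and each table $Y$ rooted in it. The term is $q^Y$ times the product of $\xi_vt_e/q_{v,e}$ over all $e\notin A$, where $(v,C)$ is the parent of $e$. By Proposition \ref{pro:bijection}, these are exactly the terms on the left hand side of our claim.
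\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The right hand side in Theorem \ref{thm:formula} makes no reference to either order. The left hand side is regular at $t=(1,\ldots,1)$, where every $q_{v,e}$ equals $1$, and its value there is the mixed interior polynomial.
\end{proof}

A swap of two adjacent elements changes a greedy base only in those two coordinates, and it preserves their sum. So the numerators above form a compatible family, and we have shown that
\begin{equation}\label{eq:bracket}
I(P_1,\ldots,P_k)=\Big\langle\prod_{v,e}(1+\xi_v\tau_e)^{g^\sigma_{v,e}}\Big\rangle.
\end{equation}

\begin{remark}\label{rem:chern}
If the $P_v$ belong to matroids $M_v$, then \eqref{eq:bracket} is a localization formula on the permutohedral variety. In the notation of \cite{best}, it says that
\[\int c_{a_1}(\mathcal S_{M_1}^\vee)\cdots c_{a_k}(\mathcal S_{M_k}^\vee)\,\alpha^{n-1-a_1-\cdots-a_k}\]
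is the number of bases of $P$ that have $a_v$ inactive elements of color $v$ for each $v$.
\end{remark}

\section{The interior symmetric function}\label{sec:symmetric}

Let $\Sym$ be the ring of symmetric functions over $\Z$, with power sums $p_j$ and Schur functions $s_\lambda$. We think of $\Sym^{\otimes m}$ as using $m$ alphabets $\xi_{v,1},\xi_{v,2},\ldots$, where $1\le v\le m$, and we put $\phi_v(\tau)=\prod_j(1+\xi_{v,j}\tau)$.

\begin{definition}
For base polytopes $P_1,\ldots,P_m\subset\R^E$, let
\[\II(P_1,\ldots,P_m)=\Big\langle\prod_{v,e}\phi_v(\tau_e)^{g^\sigma_{v,e}}\Big\rangle.\]
When $m=1$, we write $\II_P$ and call it the \emph{interior symmetric function} of $P$.
\end{definition}

If we keep $k_v$ variables of the $v$'th alphabet and set the others to zero, then by \eqref{eq:bracket} we get the mixed interior polynomial of the list that contains each $P_v$ exactly $k_v$ times. Hence $\II(P_1,\ldots,P_m)$ lies in $\Sym^{\otimes m}$ and has degree at most $n-1$. The coefficient of each of its monomials is the number of bases with prescribed numbers of inactive elements in each color.

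\subsection{Specializations}

\begin{theorem}\label{thm:special}
Let $P\subset\R^E$ be a base polytope.
\begin{enumerate}[(i)]
\item $\II_P(\xi,0,0,\ldots)=I_P(\xi)$.
\item If $k$ variables are set to $1$ and the rest to $0$, then $\II_P$ becomes $|kP\cap\Z^E|$.
\item The substitution
\[p_j\mapsto\frac{y^j-(y-1)^j}{(x+y-1)^j}\]
turns $\II_P$ into $\mathscr T_P(x,y)/(x+y-1)^n$. In particular, $p_j\mapsto1-(1-\eta)^j$ turns it into $X_P(\eta)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The first two claims are clear from the description by activities. For the third, let $a$ and $b$ be as in \eqref{eq:cf} and put
\[\kappa=x+y-1=\frac{1-ab}{(1-a)(1-b)},\qquad\alpha=\frac y\kappa=\frac{1-a}{1-ab},\qquad\beta=\frac{y-1}\kappa=b\alpha.\]
The substitution $p_j\mapsto\alpha^j-\beta^j$ sends $\phi_1(\tau_e)$ to $q_e=(1+\alpha\tau_e)/h_e$, where $h_e=1+\beta\tau_e$. We will compute with power series in $a$, $b$, and the $\tau_e$.

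The greedy bases of $\Delta_E$ and $-\Delta_E$ are $\ii_{\sigma_1}$ and $-\ii_{\sigma_n}$. So if $f$ runs over the bases of $P+i(-\Delta_E)+j\Delta_E$, then \eqref{eq:brion} gives
\begin{equation}\label{eq:series}
\sum_{i,j\ge0}a^ib^j\sum_fq^f=\prod_eq_e\sum_\sigma\frac{q^{g^\sigma}}{(1-bq_{\sigma_1})\,D_\sigma(q)\,(q_{\sigma_n}-a)}.
\end{equation}
Direct calculation shows that
\[1-bq_e=\frac{1-b}{h_e},\qquad q_e-q_{e'}=\frac{t_e-t_{e'}}{\kappa h_eh_{e'}},\qquad q_e-a=\frac{(1-a)t_e}{h_e}.\]
Therefore \eqref{eq:series} equals
\[\frac{\kappa^n}{1-ab}\ \prod_e\frac{q_eh_e^2}{t_e}\ \sum_\sigma\frac{q^{g^\sigma}}{B_\sigma(t)}.\]
Setting every $\tau_e$ to zero and using \eqref{eq:cf}, we find that $\mathscr T_P(x,y)=\kappa^n\langle q^{g^\sigma}\rangle$, as claimed. The last assertion follows from $X_P(\eta)=\eta^n\mathscr T_P(1,1/\eta)$.
\end{proof}

The converse fails already for matroids. Pairs like the following are familiar from the study of Derksen's invariant \cite{derksen}.

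\begin{example}
Take two configurations of seven points in the plane, in both of which the points $1$ and $2$ coincide. In the first, the sets $\{1,2,3,4\}$, $\{3,5,6\}$, and $\{4,5,7\}$ are collinear. In the second, $\{3,4,5,6\}$ is collinear. Otherwise the points are in general position. Both matroids have one pair of rank $1$, nine triples and one quadruple of rank $2$, and no larger set of rank less than $3$. So their Tutte polynomials agree, and by \cite[Section 5]{bkp} so do their polynomials $\mathscr T$.

In either case, the bases of $2P$ are the vectors $f\in\{0,1,2\}^7$ with sum $6$ that satisfy $f_1+f_2\le2$, as well as $f(L)\le4$ for each listed set $L$. The condition of a three-element set $L$ is violated by $13$ vectors. There are $31$ vectors that violate both $f_1+f_2\le2$ and $f(\{1,2,3,4\})\le4$, and no other two conditions of the same matroid can fail together. Hence the two values of $\II_P(1,1,0,\ldots)$ differ by $31-2\cdot13=5$.
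\end{example}

\subsection{Schur positivity}
The next result settles a conjecture of Speyer and of Berget and Fink. We state it through the localization formula for $\int s_\lambda(\mathcal S_M^\vee)$ from \cite{best}, and we use it in this subsection only.

\begin{theorem}[Larson and Stapledon {\cite[Corollary 1.10]{ls}}]\label{thm:ls}
Let $M$ be a connected matroid on $E$ with greedy bases $g^\sigma$, and let $\lambda$ be a partition of $n-1$. Then the Schur coefficient
\[a_\lambda(M)=\sum_\sigma\frac{s_\lambda(\tau_e\mid g^\sigma_e=1)}{D_\sigma(t)}\]
is non-negative.
\end{theorem}

\begin{proposition}\label{pro:schur}
For any base polytopes, $\II(P_1,\ldots,P_m)$ is a non-negative combination of the products $s_{\lambda^1}\otimes\cdots\otimes s_{\lambda^m}$. In particular, $\II_P$ is Schur positive.
\end{proposition}

\begin{proof}
Apply Proposition \ref{pro:cells} with $q_{v,e}=\phi_v(\tau_e)$. Each factor $\mathcal D(F_{v,C};q_v)$ is a power series by Lemma \ref{lem:poles}. Products of Schur functions are Schur positive, so it suffices to show that the constant term of $\mathcal D(F;q_v)$ is Schur positive whenever $F\subset\R^C$ has dimension $|C|-1$. If $|C|=1$, that term is $1$.

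Otherwise, the unit cubes cut $F$ into base polytopes of the same dimension. Each piece is a translate of the base polytope of a connected matroid $M$ on $C$. The second expression in \eqref{eq:D} shows that $\mathcal D(F;q_v)$ is the sum of the values of $\mathcal D$ on the pieces. A translation multiplies $\mathcal D$ by a series with constant term $1$. Finally, the dual Cauchy identity
\[\prod_{e\in S}\phi_v(\tau_e)=\sum_\lambda s_{\lambda'}(\xi_{v,1},\xi_{v,2},\ldots)\,s_\lambda(\tau_e\mid e\in S)\]
shows that the piece belonging to $M$ contributes $\sum_{|\lambda|=|C|-1}a_\lambda(M)s_{\lambda'}$ to the constant term. Theorem \ref{thm:ls} completes the proof.
\end{proof}

\section{Universality}\label{sec:universal}

\subsection{Valuative invariants}
Fix $E$ and an integer $r\ge1$. In this section, a \emph{polymatroid} is a base polytope $P=P_\mu$ for which $\mu$ is non-decreasing and $\mu(E)=r$. We write $[P]$ for its indicator function. A map $\Phi$ from polymatroids to an abelian group is a \emph{valuative invariant} if it is unchanged by permutations of $E$, and if every integer relation $\sum c_i[P_i]=0$ implies $\sum c_i\Phi(P_i)=0$.

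Derksen's invariant $\mathcal G(P)$ is the formal sum, over all orderings $\sigma$, of the sequences $(g^\sigma_{\sigma_1},\ldots,g^\sigma_{\sigma_n})$. We need two facts from the work of Derksen and Fink \cite{derksen,df}. One is that $\mathcal G$ is a valuative invariant. The other is the identity
\begin{equation}\label{eq:df}
[P_\mu]=\sum_{\varnothing\subsetneq E_1\subsetneq\cdots\subsetneq E_l=E}(-1)^{n-l}\big[\{\,x\mid x(E)=r,\ x(E_i)\le\mu(E_i)\text{ for all }i\,\}\big].
\end{equation}

\begin{definition}
For $1\le v\le r$, the \emph{truncation} $P^{(v)}$ of $P=P_\mu$ is the base polytope of the submodular function $\min(\mu,v)$. We put
\[\UU_P=\II(P^{(1)},\ldots,P^{(r)})\in\Sym^{\otimes r}.\]
\end{definition}

As its degree is less than $n$, we lose nothing by keeping $n$ variables in each alphabet. So $\UU_P$ amounts to a single mixed interior polynomial.

\begin{theorem}\label{thm:universal}
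The map $P\mapsto\UU_P$ is a valuative invariant. For every valuative invariant $\Phi$ with values in an abelian group $G$, there is an additive map $\psi\colon\Sym^{\otimes r}\to G$ so that $\Phi(P)=\psi(\UU_P)$ for all polymatroids $P$. In particular, $\UU_P$ and $\mathcal G(P)$ determine each other.
\end{theorem}

Derksen and Fink proved that $\mathcal G$ has this universal property over $\Q$. Over $\Z$ it does not when $n\ge2$, since $\mathcal G(r\Delta_E)$ is divisible by $n!$ while the constant $1$ is a valuative invariant.

We prepare the proof by rewriting $\UU_P$. For an ordering $\sigma$, let $e_1^\sigma,\ldots,e_r^\sigma$ be the word that lists the elements of $E$ in the order $\sigma$, with each $e$ repeated $g^\sigma_e$ times. For a polynomial $H(z_1,\ldots,z_r)$, define
\[L_P(H)=\big\langle H(\tau_{e_1^\sigma},\ldots,\tau_{e_r^\sigma})\big\rangle.\]
This family is compatible, because a swap of adjacent elements $e$ and $e'$ only turns some letters $e$ into $e'$ and vice versa. As $L_P$ kills all monomials of degree at least $n$, it applies to power series too. The greedy base of $P^{(v)}$ is the sum of the unit vectors of the first $v$ letters, so that
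\begin{equation}\label{eq:UL}
\UU_P=L_P\Big(\prod_{v=1}^r\prod_{i\le v}\phi_v(z_i)\Big).
\end{equation}

Next we evaluate $L_P$ on some polytopes of Pitman--Stanley type \cite{ps}. Let $\Omega$ be the set of vectors $\delta\in\N^r$ whose sum is at most $n-1$. We order $\N^r$ by comparing the last coordinate in which two vectors differ. For $\delta\in\Omega$, choose sets $E\supset S_1\supset\cdots\supset S_{r+1}$ with $|S_{r+1}|=1$ and $|S_i\setminus S_{i+1}|=\delta_i$, and let
\[P_\delta=\Delta_{S_1}+\cdots+\Delta_{S_r}.\]

\begin{lemma}\label{lem:triangular}
For $\gamma,\delta\in\Omega$, we have $L_{P_\delta}(z^\gamma)=0$ if $\gamma>\delta$, and $L_{P_\delta}(z^\delta)=1$.
\end{lemma}

\begin{proof}
For $P_\delta$, the letter $e_i^\sigma$ is the first element of $S_i$ in the ordering $\sigma$. So if $m\in\N^r$, then by \eqref{eq:brion} the number of bases of $\sum_im_i\Delta_{S_i}$ is
\begin{equation}\label{eq:N}
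N_\delta(m)=L_{P_\delta}\Big(\prod_i(1+z_i)^{m_i}\Big)=\sum_{\gamma\in\Omega}L_{P_\delta}(z^\gamma)\prod_i\binom{m_i}{\gamma_i}.
\end{equation}
If we omit the coordinate in $S_{r+1}$, these bases become the vectors $f\in\N^{S_1\setminus S_{r+1}}$ with
\[f(S_1\setminus S_{i+1})\le m_1+\cdots+m_i\qquad(1\le i\le r).\]
The coordinates outside of $S_r$ can be chosen in $N_{(\delta_1,\ldots,\delta_{r-1})}(m_1,\ldots,m_{r-1})$ ways, where we read this number as $1$ if $r=1$. A choice with sum $d$ has $\binom{m_1+\cdots+m_r-d+\delta_r}{\delta_r}$ completions. Thus $N_\delta$ has degree $\delta_r$ in $m_r$, with leading coefficient $N_{(\delta_1,\ldots,\delta_{r-1})}/\delta_r!$. By induction, the largest term of $N_\delta$ is $\prod_im_i^{\delta_i}/\delta_i!$. The lemma follows by comparison with \eqref{eq:N}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:universal}]
The constant term of a power series does not change when its variables are permuted. Hence $n!\,L_P(H)$ is the constant term of the sum, over $\sigma$, of the symmetrizations of $H(\tau_{e_1^\sigma},\ldots,\tau_{e_r^\sigma})/B_\sigma(t)$. Each symmetrization is a power series by Lemma \ref{lem:poles}, and it depends only on $H$ and the sequence $(g^\sigma_{\sigma_1},\ldots,g^\sigma_{\sigma_n})$. So $L_P(H)$ is a $\Q$-linear function of $\mathcal G(P)$. By \eqref{eq:UL}, so is $\UU_P$. Both are therefore valuative invariants.

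Take a product of distinct variables, with $d_v$ of them from the $v$'th alphabet. By \eqref{eq:UL}, its coefficient in $\UU_P$ is $L_P\big(\prod_v(z_1+\cdots+z_v)^{d_v}\big)$. The sums $z_1+\cdots+z_v$ generate the ring $\Z[z_1,\ldots,z_r]$. Thus each $L_P(z^\gamma)$ is an integer combination of coefficients of $\UU_P$, and the combination does not depend on $P$.

Now multiply \eqref{eq:df} by the indicator function of $\R_{\ge0}^E$, a set that contains $P$. With $E_0=\varnothing$, the term of a chain becomes the indicator function of
\[\sum_{i=1}^l\big(\mu(E_i)-\mu(E_{i-1})\big)\Delta_{E\setminus E_{i-1}}.\]
This is a sum of $r$ nested simplices, so it is one of the $P_\delta$ up to a permutation of $E$. It follows that there are integers $c_\delta(P)$ with
\[\Phi(P)=\sum_{\delta\in\Omega}c_\delta(P)\,\Phi(P_\delta)\]
for all valuative invariants $\Phi$. In particular, $L_P(z^\gamma)=\sum_\delta c_\delta(P)L_{P_\delta}(z^\gamma)$ for all $\gamma\in\Omega$. The matrix of this system has integer entries and, by Lemma \ref{lem:triangular}, an integer inverse. Hence there are additive maps $\psi_\delta\colon\Sym^{\otimes r}\to\Z$ so that $c_\delta(P)=\psi_\delta(\UU_P)$ for all $P$. We may take $\psi=\sum_\delta\psi_\delta\,\Phi(P_\delta)$. The case $\Phi=\mathcal G$, together with the first paragraph, gives the last claim.
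\end{proof}

\subsection{Two questions}
While the monomial coefficients of $\II_P$ now have a combinatorial meaning, we have not found one for its Schur coefficients. Their non-negativity rests on Theorem \ref{thm:ls}, whose proof uses Hodge theory. A crystal structure on the bases of $kP$, with the color counts as weights, would provide such a meaning.

Guan, Jin, and K\'alm\'an \cite{gjk} showed that the coefficients of the interior polynomial are monotone with respect to inclusion of base polytopes. We do not know whether the same holds for mixed interior polynomials, or whether $P\subset P'$ implies that $\II_{P'}-\II_P$ is Schur positive.

\end{document}
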